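\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\te}{\tilde e}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large\bf GALOIS PRODUCTS AS ENDOMORPHISM ALGEBRAS}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Brzezi\'nski and Majid that a Galois action of an algebra $A$ on an algebra $P$ determines a unique algebra factorisation. A basis of $A$ is a basis over $P$ of the endomorphism algebra of $P$ over its invariants, so this algebra is the required factorisation. We also rederive the $q$-monopole on all Podle\'s spheres by diagonalising a $2\times2$ matrix.
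\end{abstract}

\section{Introduction}

In \cite{BM} Brzezi\'nski and Majid developed a gauge theory in which the structure group is replaced by an algebra $A$ acting on the total space algebra $P$. Their theorem \cite[Theorem~2.6]{BM} says that if the action is Galois, then $P\ot A$ has a unique compatible product, the Galois product, and one obtains an algebra bundle. The proof first derives three identities for the translation map. It then writes down a reordering map $\Psi:A\ot P\to P\ot A$ and checks its four axioms, the module property and uniqueness one at a time. The coalgebra version \cite[Theorem~2.7]{BH99} was proved in the same manner; see \cite{BH09} for a survey of both settings.

The shortest earlier route that we know is through corings \cite[Section~2]{Brz02}. For the present theorem it has four steps. One dualises the action to a coaction of a coalgebra $C$, transports Sweedler's coring $P\ot_MP$ to $P\ot C$, applies Takeuchi's correspondence between such corings and entwining structures, and dualises the entwining structure to a factorisation.

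Section~2 gives a proof that needs none of these steps. Both $P$ and $A$ already lie in one associative algebra, namely $\End_M(P)$, where $M$ is the invariant subalgebra. The Galois condition says that $P\ot_MP$ is a free $P$-module, and taking coordinates shows that $P\ot A\to\End_M(P)$ is bijective. No axiom for $\Psi$ is then left to check, and existence and uniqueness become the same statement.

This bijection, and the coordinate argument for it, are classical when $P\ot A$ is already known to be an algebra. See \cite{CHR} for groups, \cite{KT} for Hopf algebras, and \cite{Swe,CVW} for corings; the closest statement is in \cite{CVW}, where the dual ring of a Galois coring is identified with an endomorphism ring. Our contribution is the order of the argument. The bijection requires no product on $P\ot A$ and no coproduct on anything, so it can be proved first and used to construct the product.

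Section~3 is independent of Section~2. It treats the principal example of \cite{BM}, the monopole on the spheres of \cite{Pod}, which remains in use \cite{BO}. The formulae are those of \cite[Section~6]{BM}. We obtain them, for both signs of the charge at once, from a single matrix identity. Neither section assumes any result of \cite{BM}.

Algebras are nonzero, associative and unital over a field $k$. We write $\End_M(P)$ for the algebra of right $M$-linear maps $P\to P$ under composition. Summation is understood in $\Psi(a\ot u)=u_i\ot a^i$ and in the notation $\Delta u=u_{(1)}\ot u_{(2)}$ for coproducts.

\section{Galois actions and endomorphism algebras}

We begin with the definitions from \cite{BM}. An {\em algebra factorisation} is an algebra $X$ with subalgebras $P,A$ such that multiplication $P\ot A\to X$ is bijective. It is determined by the map $\Psi(a\ot u)=u_i\ot a^i$ defined by $au=u_ia^i$ in $X$. The usual four axioms for $\Psi$ are what one gets by reordering $(ab)u=a(bu)$, $a(uv)=(au)v$, $1u=u$ and $a1=a$.

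Let $P$ be a left $A$-module with action $\la$. One calls $P$ a {\em $\Psi$-module} if
\begin{equation}\label{mod}
a\la(uv)=u_i(a^i\la v),\qquad a\in A,\quad u,v\in P.
\end{equation}
The invariant subalgebra is
\[
M=\{m\in P\mid a\la(um)=(a\la u)m\ \text{ for all }a\in A,\ u\in P\}.
\]
By its definition there is a well-defined map
\[
\chi:A\ot P\ot_MP\to P,\qquad \chi(a\ot v\ot_Mw)=(a\la v)w.
\]
The action is {\em Galois} if there is a linear map $\chi^\#:P\to P\ot_MP\ot A$ such that
\begin{equation}\label{gal}
\Tr_A(\chi^\#\circ\chi)=\id_{P\ot_MP},\qquad
(\chi\ot\id)(a\ot\chi^\#(u))=u\ot a,
\end{equation}
where $\Tr_A$ is the partial trace. The second condition at $u=1$ shows that the last legs of $\chi^\#(1)$ span $A$. So $A$ has a finite basis $a_1,\dots,a_n$, which we fix, and we write
\[
\chi^\#(1)=\sum_r z_r\ot a_r,\qquad z_r\in P\ot_MP.
\]

Finally, an {\em algebra bundle} is a factorisation together with a linear map $\te:A\to P$ subject to two requirements. The first is that $\te(1)=1$ and $\te(ab)=\te(b)_i\,\te(a^i)$. The second is that the action $a\la u=u_i\te(a^i)$ satisfies (\ref{gal}) over the subalgebra
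\[
M_{\te}=\{m\in P\mid a\la m=\te(a)m\ \text{ for all }a\in A\}.
\]

\begin{lemma}\label{basis}
For a Galois action, the map
\[
j:P\ot A\to\End_M(P),\qquad j(u\ot a)(v)=u(a\la v),
\]
is bijective. Its inverse is $F\mapsto\sum_r\hat F(z_r)\ot a_r$, where $\hat F(v\ot_Mw)=F(v)w$.
\end{lemma}

\begin{proof}
Put $\chi_r=\chi(a_r\ot-)$ and $\chi^\#(u)=\sum_r\sigma_r(u)\ot a_r$. Conditions (\ref{gal}) read $\sum_r\sigma_r\chi_r=\id$ and $\chi_r\sigma_t=\delta_{rt}\id$. Thus the right $P$-linear map $(\chi_1,\dots,\chi_n):P\ot_MP\to P^n$ is bijective, and it takes the $z_r=\sigma_r(1)$ to the standard basis. Expanding $v\ot_M1$ in the basis $z_r$ gives
\[
v\ot_M1=\sum_r z_r\,(a_r\la v).
\]
Applying the right $P$-linear map $\hat F$ gives $F=j(\sum_r\hat F(z_r)\ot a_r)$. Conversely, if $F=j(\sum_ru_r\ot a_r)$, then $\hat F=\sum_ru_r\chi_r$, so $\hat F(z_r)=u_r$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.6]{BM}}]\label{main}
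Let $A$ act on $P$ by a Galois action. There is a unique algebra factorisation $X=P\ot_\Psi A$ for which $P$ is a $\Psi$-module. It is given by
\[
\Psi(a\ot u)=\sum_r\chi(a\ot uz_r)\ot a_r.
\]
With $\te(a)=a\la1$ it is an algebra bundle, whose action is $\la$ and whose base is $M$. Moreover, $X\cong\End_M(P)$.
\end{theorem}

\begin{proof}
Left multiplication and the action are algebra maps from $P$ and $A$ to $X=\End_M(P)$, and $j(u\ot a)=u\circ a$. By Lemma~\ref{basis} these maps are injective and $X$ is a factorisation, with
\[
\Psi(a\ot u)=j^{-1}(a\circ u).
\]
For an arbitrary linear map $\Psi$, condition (\ref{mod}) says exactly that $j(\Psi(a\ot u))=a\circ u$. Hence our $\Psi$ satisfies it and no other map does. For $F=a\circ u$ we have $\hat F(z)=\chi(a\ot uz)$, so the formula for $j^{-1}$ is the stated formula for $\Psi$.

Setting $v=1$ in (\ref{mod}) gives $a\la u=u_i\te(a^i)$. Thus $\te$ induces the given action, $\te(1)=1$, and $\te(ab)=a\la\te(b)=\te(b)_i\,\te(a^i)$. Setting $u=1$ in the definition of $M$ gives $M\subseteq M_{\te}$. Conversely, for $m\in M_{\te}$,
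\[
a\la(um)=u_i(a^i\la m)=u_i\te(a^i)m=(a\la u)m.
\]
So $M_{\te}=M$, and the Galois condition required of the bundle is our hypothesis.
\end{proof}

For example, when $M=k$ the Galois product is $\End_k(P)$. This explains why the bundles in \cite[Examples~2.7 and~2.8]{BM} are factorisations of full matrix algebras.

\section{Monopole on the Podle\'s spheres}

We now take $k=\C$, $q\ne0$, and $s$ such that $1+q^{2n}s^2\neq0$ for all $n\in\Z$. This holds for real $q,s$, and it is needed for the formulae of \cite[Proposition~6.3]{BM} to be defined. As in \cite{DL}, we present $P=SU_q(2)$ by the relations
\begin{equation}\label{rel}
T^t\Lambda T=\Lambda=T\Lambda T^t,\qquad
T=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\quad
\Lambda=\begin{pmatrix}0&1\\-q&0\end{pmatrix}.
\end{equation}
It has the matrix coproduct, and its antipode is
$ST=T^{-1}=\left(\begin{smallmatrix}\delta&-q^{-1}\beta\\-q\gamma&\alpha\end{smallmatrix}\right)$.
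Let $J$ be the right ideal generated by $\xi-s$, $\eta+s$ and $\zeta$, where
\begin{gather*}
\xi=s(\alpha^2-q^{-1}\beta^2)+(s^2-1)q^{-1}\alpha\beta,\qquad
\eta=s(q\gamma^2-\delta^2)+(s^2-1)\gamma\delta,\\
\zeta=s(q\alpha\gamma-\beta\delta)+(s^2-1)q\beta\gamma.
\end{gather*}
Let $\pi:P\to C=P/J$ be the projection and $e=\pi(1)$. We write $\ra$ for the right action of $P$ on $C$, applied to matrices entry by entry.

Consider
\[
x_n^+=\begin{pmatrix}1\\q^ns\end{pmatrix},\qquad
x_n^-=\begin{pmatrix}-q^ns\\1\end{pmatrix},\qquad
K_n^\pm=\frac{x_n^\pm(x_n^\pm)^t}{1+q^{2n}s^2}.
\]
The $K_n^\pm$ are complementary symmetric idempotents of rank one, and
\begin{equation}\label{shift}
(x_n^+)^t\Lambda=(x_{n+1}^-)^t,\qquad (x_n^-)^t\Lambda=-q\,(x_{n-1}^+)^t.
\end{equation}
Multiplying out gives the projector of \cite[Section~6]{BM} in the form
\[
(1+s^2)(TK_0^+T^{-1}-K_0^+)=\begin{pmatrix}-\zeta&\xi-s\\-\eta-s&q^{-2}\zeta\end{pmatrix}.
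\]
Hence $J$ is also generated by the entries of $N=TK_0^+-K_0^+T$. It is a coideal, since $\varepsilon(N)=0$ and $\Delta N_{jl}=\sum_r(T_{jr}\ot N_{rl}+N_{jr}\ot T_{rl})$.

That $C$ is spanned by group-like elements was first shown in \cite{MS}. The shift of parameter in (\ref{shift}) is familiar from dynamical quantum groups \cite{Sto}, and the last step of the next proof is in the spirit of the graph constructions of \cite{EO}.

\begin{prop}\label{diag}
The space $C$ has a basis $\{g_n\}_{n\in\Z}$ with $g_0=e$ and
\begin{equation}\label{key}
g_n\ra T=g_{n+1}K_n^++g_{n-1}K_n^-.
\end{equation}
\end{prop}

\begin{proof}
Say that $c\in C$ has level $n$ if $c\ra T$ commutes with $K_n^\pm$. In this case
\[
c\ra T=c_+K_n^++c_-K_n^-,\qquad c_\pm=c\ra\Tr(K_n^\pm T).
\]
Since $e\ra N=0$, the element $e$ has level $0$.

Suppose that $c$ has level $n$, and put $x=x_n^\pm$ and $y=x_{n\pm1}^\mp$. Then $x^t(c\ra T^t)=c_\pm x^t=x^t(c\ra T)$. Multiply (\ref{rel}) on the left by $x^t$ and act on $c$. By (\ref{shift}), the result is
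\[
y^t(c_\pm\ra T)=c\,y^t=y^t(c_\pm\ra T^t).
\]
So $y$ is both a left and a right eigenvector of $c_\pm\ra T$, with eigenvalue $c$. Therefore $c_\pm$ has level $n\pm1$ and $(c_\pm)_\mp=c$. Iterating in both directions from $e$ yields elements $g_n$ satisfying (\ref{key}). Their span is a submodule containing $e$, so it is $C$.

For independence, take a vector space $V$ with basis $\{G_n\}$, and let $\alpha,\beta,\gamma,\delta$ act on it by (\ref{key}) with $G$ in place of $g$. For $x=x_n^\pm$, (\ref{shift}) gives
\[
G_n\ra(x^tT^t\Lambda T)=x^t\Lambda(G_{n\pm1}\ra T)=G_n\,x^t\Lambda.
\]
The two vectors $x_n^\pm$ span $\C^2$, and $T$ and $T^t$ act alike. So both relations (\ref{rel}) hold on $V$. Since $G_0\ra N=0$, there is a module map $C\to V$ with $e\mapsto G_0$. By induction it sends $g_n$ to $G_n$.
\end{proof}

Multiplying (\ref{key}) by $x_n^\pm$ gives $g_{n+1}=g_n\ra(\alpha+q^ns\beta)$ and $g_{n-1}=g_n\ra(\delta-q^ns\gamma)$. So $g_{\pm n}$ are the elements $g_n^\pm$ of \cite[Proposition~6.1]{BM}. Likewise, the factors in \cite[Proposition~6.3]{BM} are the traces $h_n^\pm=\Tr(K_n^\pm T)$:
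\[
h_n^+=\frac{\alpha+q^ns(\beta+\gamma)+q^{2n}s^2\delta}{1+q^{2n}s^2},\qquad
h_n^-=\frac{\delta-q^ns(\beta+\gamma)+q^{2n}s^2\alpha}{1+q^{2n}s^2}.
\]

\begin{prop}\label{split}
The $g_n$ are group-like. Put $p_0=1$ and $p_{\pm n}=h_0^\pm h_{\pm1}^\pm\cdots h^\pm_{\pm(n-1)}$ for $n>0$. Then $g_n\mapsto p_n$ is a bicovariant splitting of $\pi$, in the sense that
\begin{gather*}
\pi(p_n)=g_n,\qquad \varepsilon(p_n)=1,\\
(\id\ot\pi)\Delta p_n=p_n\ot g_n,\qquad (\pi\ot\id)\Delta p_n=g_n\ot p_n.
\end{gather*}
\end{prop}

\begin{proof}
Let $K=K_n^\pm$ and $h=h_n^\pm$, so that $\varepsilon(h)=1$ and $\Delta h=\sum K_{jl}T_{lr}\ot T_{rj}$. By (\ref{key}) we have $K(g_n\ra T)=g_{n\pm1}K=(g_n\ra T)K$. Hence $g_n\ra h=g_{n\pm1}$ and
\[
h_{(1)}\ot g_n\ra h_{(2)}=h\ot g_{n\pm1},\qquad
g_n\ra h_{(1)}\ot h_{(2)}=g_{n\pm1}\ot h.
\]
The four identities follow by induction on $|n|$. The first two give $\varepsilon(g_n)=1$, and applying $\pi\ot\id$ to the third gives $\Delta g_n=g_n\ot g_n$.
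\end{proof}

The coaction $\Delta_P=(\id\ot\pi)\Delta$ now decomposes $P$ into the spaces $P_n=\{u\mid\Delta_Pu=u\ot g_n\}$. For $u\in P_n$ we have $\Delta_P(uv)=uv_{(1)}\ot g_n\ra v_{(2)}$. So $M=P_0$ is a subalgebra and $MP_n\subseteq P_n$. For the identification of $M$ with the Podle\'s sphere, which our proofs do not use, see \cite{Brz96,MS}.

The passage from a splitting to a connection is standard \cite{BM,DGH}, and we include it for completeness. Here $\Omega^1P$ is the kernel of the product $P\ot P\to P$, with $\dd u=1\ot u-u\ot1$ and coaction $u\ot v\mapsto u_{(1)}\ot v_{(1)}\ot\pi(u_{(2)}v_{(2)})$.

\begin{corollary}
The map $P\ot_MP\to P\ot C$, $u\ot_Mv\mapsto u\Delta_Pv$, is bijective. With $\ell_n=S(p_n)_{(1)}\ot(p_n)_{(2)}$, the formula
\[
\Pi(u\,\dd v)=uv(\ell_n-1\ot1),\qquad v\in P_n,
\]
defines a strong connection. That is, $\Pi$ is a left $P$-linear projection of $\Omega^1P$ with kernel $P(\Omega^1M)P$, the map $\Pi\circ\dd$ is colinear, and $(\id-\Pi)\dd P\subseteq(\Omega^1M)P$.
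\end{corollary}

\begin{proof}
Write $p=p_n$. The two legs of $\ell_n$ have product $1$, and $\ell_n\in P\ot P_n$ by right covariance. For $v\in P_n$, left covariance gives
\[
\Delta_P(vSp_{(1)})\ot p_{(2)}
=vSp_{(3)}\ot\pi(p_{(1)}Sp_{(2)})\ot p_{(4)}
=vSp_{(1)}\ot e\ot p_{(2)}.
\]
Thus $v\ell_n=\sum_rm_r\ot v_r$ with $m_r\in M$, $v_r\in P_n$ and $\sum_rm_rv_r=v$. These facts show that $u\ot g_n\mapsto u\ell_n$ is a two-sided inverse of the first map.

The map $\Pi$ is well defined because $\ell_0=1\ot1$. For $m\in M$ it annihilates $u(\dd m)v=u\,\dd(mv)-um\,\dd v$. Moreover,
\[
(\id-\Pi)\dd v=1\ot v-v\ell_n=\sum_r(\dd m_r)v_r\in(\Omega^1M)P.
\]
So $\mathrm{im}(\id-\Pi)\subseteq P(\Omega^1M)P\subseteq\ker\Pi$, which makes $\Pi$ a projection with the stated kernel. Finally, the coaction sends both $w=\dd v$ and $w=(\id-\Pi)\dd v\in M\ot P_n$ to $w\ot g_n$. Hence $\Pi\circ\dd$ is colinear.
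\end{proof}

\end{document}
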